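\documentclass[12pt]{article}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)},wide,labelindent=0pt}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\N}{\mathsf{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\dM}{{\partial M}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\arccot}{arccot}
\renewcommand{\Im}{\operatorname{Im}}

\title{An elementary proof of the spectral asymptotics for the
semiclassical Dirichlet-to-Neumann operator}
\author{Claude}
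\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $R(\lambda)$ be the Dirichlet-to-Neumann operator of the Helmholtz equation
on a compact Riemannian manifold of dimension $d$. Hassell and Ivrii proved that
$\lambda^{-1}R(\lambda)$ has $O(\lambda^{d-1})$ eigenvalues in any bounded
interval, and found the leading term when periodic billiards have measure zero.
They deduced this from Ivrii's theory of two-term asymptotics for boundary value
problems. We give a direct proof, based on Green's formula and Plancherel's
theorem. It needs no Weyl law, wave trace, Tauberian theorem or
pseudodifferential calculus, and no analysis of glancing rays. The limiting
measure appears as a superposition of Cauchy distributions and point masses.
\end{abstract}

\section{Introduction}

Let $M$ be a compact connected Riemannian manifold of dimension $d=n+1\ge2$ with
smooth nonempty boundary. Write $\Delta$ for the positive Laplacian and $\nu$ for
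the inward unit normal. Given a frequency $\lambda=h^{-1}>0$, put
\[
P=h^2\Delta-1,\qquad \cH_h=\{u\in C^\infty(M):Pu=0\},\qquad
Bu=-h\partial_\nu u|_\dM .
\]
The semiclassical Dirichlet-to-Neumann operator $R_h=\lambda^{-1}R(\lambda)$
takes $u|_\dM$ to $Bu$, for $u\in\cH_h$. The multiplicity of $a\in\RR$ as an
eigenvalue of $R_h$ is the dimension of $\{u\in\cH_h:Bu=au|_\dM\}$. This
definition makes sense even if $\lambda^2$ is a Dirichlet eigenvalue. It gives
the multiplicity of $(a-i)/(a+i)$ for the Cayley transform
$\cC(\lambda):(B+i)u\mapsto(B-i)u$, which is the definition used in \cite{HI}.
For real $a_1<a_2$, let $\N(\lambda;a_1,a_2)$ be the number of eigenvalues in
$[a_1,a_2)$.

Hassell and Ivrii \cite{HI} determined the behaviour of this number as
$\lambda\to\infty$. By the Birman--Schwinger principle, it is the difference of
the counting functions of two Robin problems whose parameters are proportional to
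$\lambda$. To each of these they applied the two-term asymptotics of
\cite{Ivr1,Ivr2}, which extend the theorems of Duistermaat--Guillemin \cite{DuGu}
and Ivrii \cite{Ivr80}. They then computed the second coefficient from the
spectral measure of a half-space. The difficulty of this proof lies in the quoted
asymptotics, which require control of the wave equation up to the boundary, near
glancing rays included. Frank and Geisinger \cite{FG} treat the same Robin
problems without microlocal analysis, but their result is for sums of eigenvalues
and does not give the counting function.

The volume terms of the two Robin problems cancel, so $\N(\lambda;a_1,a_2)$ is a
leading-order quantity on $T^*\dM$. We compute it as such. We find the spectral
distribution of one wave packet at almost every point $\sigma=(x,\xi)\in T^*\dM$,
and integrate in $\sigma$. Glancing rays form a null set and can be ignored. Put
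$\eta(\sigma)=(1-|\xi|^2)^{1/2}$ for $|\xi|<1$, and define
\begin{equation}\label{eq-k}
k(\sigma)=\begin{cases}-i\eta,&|\xi|<1,\\ (|\xi|^2-1)^{1/2},&|\xi|\ge1,\end{cases}
\qquad
\mu_\sigma=\begin{cases}\dfrac1\pi\dfrac{\eta\,da}{a^2+\eta^2},&|\xi|<1,\\[6pt]
\delta_{k(\sigma)},&|\xi|\ge1.\end{cases}
\end{equation}
In a flat half-space, a wave of tangential frequency $\xi$ that travels or decays
away from the boundary satisfies $Bu=ku$. If $\Im z>0$, the boundary condition
$Bu=zu$ absorbs energy. We shall deduce that nothing returns to a source placed
at a typical nonperiodic point $\sigma$. Hence the expectation of $(R_h-z)^{-1}$
in a wave packet at $\sigma$ tends to
\begin{equation}\label{eq-stieltjes}
\frac1{k(\sigma)-z}=\int\frac{d\mu_\sigma(a)}{a-z}.
\end{equation}

The one obstacle is that a solution may be far larger than its boundary data. Put
\[
\|u\|_b^2=\|u\|_\dM^2+\|Bu\|_\dM^2,\qquad \|u\|_*=\|u\|_M+\|u\|_b,
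\]
where $\|\cdot\|_M$ and $\|\cdot\|_\dM$ are $L^2$ norms. The following result,
proved in Section~\ref{sect-reduction}, removes the obstacle. As usual, closed
geodesics that miss $\dM$ count as periodic billiards, and the measure on $S^*M$
is Liouville measure.

\begin{proposition}\label{prop-reduction}
For $0<\epsilon\le1$ and $0<h\le h_0(M)$ there is a subspace
$W_{h,\epsilon}\subset\cH_h$, of codimension $D(h,\epsilon)\le Ch^{-n}$, on which
$\epsilon\|u\|_M\le\|u\|_b$. If periodic billiards have measure zero, then
\begin{equation}\label{eq-D}
D_*(\epsilon):=\limsup_{h\to0}h^nD(h,\epsilon)\longrightarrow0
\qquad\text{as }\epsilon\to0 .
\end{equation}
\end{proposition}

With this reduction we prove, in Section~\ref{sect-asymptotics}, the main theorem
of \cite{HI}. Let $\omega_n$ be the volume of the unit ball in $\RR^n$ and $H$
the Heaviside function. Set
\begin{equation}\label{eq-kappa}
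\kappa(a)=\frac{\omega_n}{(2\pi)^n}\Bigl(-\frac1{2\pi}\int_{-1}^1
\frac{a\,(1-t^2)^{n/2}}{a^2+t^2}\,dt-\frac14+H(a)(1+a^2)^{n/2}\Bigr),
\end{equation}
with $\kappa(0)$ defined by continuity.

\begin{theorem}[Hassell--Ivrii]\label{thm-main}
Fix real numbers $a_1<a_2$ and let $\lambda\to\infty$.
\begin{enumerate}
\item We have $\N(\lambda;a_1,a_2)=O(\lambda^{d-1})$.
\item If periodic billiards have measure zero, then
\[
\N(\lambda;a_1,a_2)=\bigl(\kappa(a_2)-\kappa(a_1)\bigr)\vol(\dM)\,\lambda^{d-1}
+o(\lambda^{d-1}).
\]
\item Let $d=3$, let $\arccot$ take values in $(0,\pi)$, and write
$a=-\cot(\theta/2)$ with $0<\theta<2\pi$, so that $e^{i\theta}$ is the
corresponding eigenvalue of $\cC(\lambda)$. Then
\[
\kappa(a)=\frac1{4\pi}\Bigl(-\frac14+\frac a\pi
+(1+a^2)\Bigl(1-\frac{\arccot a}\pi\Bigr)\Bigr)
=\frac1{4\pi}\Bigl(-\frac14+\frac{\theta-\sin\theta}{2\pi\sin^2(\theta/2)}\Bigr).
\]
\end{enumerate}
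\end{theorem}

\begin{remark}
\begin{enumerate}
\item Beyond measure theory and Hilbert space theory, we quote four textbook
facts, each stated where it is used. They are the solvability of the Robin
problem, the form of the metric in Fermi coordinates, the unitarity of the
Schr\"odinger propagator for a quadratic potential, and the invariance of measure
under the billiard map. We do not obtain the two-term law for a single Robin
problem, which the theorem does not require.

\item The tools have well-known sources. Computing traces with wave packets is
classical; see \cite{CRR} for the trace formula. Lemma~\ref{lem-rellich} uses the
Rellich--Morawetz multiplier method, as in \cite{PV}; for related bounds on
closed manifolds see \cite{So,BZ}. Lemma~\ref{lem-flux} uses the parabolic
equation behind Gaussian beams \cite{Ra}. Its first part is a version, for one
ray, of the relation between interior and boundary defect measures \cite{GL,Mi},
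which Lafontaine and Spence \cite{LS} applied to impedance-to-impedance maps. The
use of finite mass along nonreturning rays to improve a sharp bound is familiar
from \cite{Ga,CG}.

\item The symbol $k$ is known to describe the Dirichlet-to-Neumann operator at
frequencies far enough from the real axis \cite{Vo}. Here the frequency is real
and only $z$ is complex. A Cauchy law for the eigenvalues of the impedance matrix
of a chaotic cavity was derived from a random matrix model in \cite{ZAO}.
\end{enumerate}
\end{remark}

\section{Wave packets and a local estimate}\label{sect-packets}

This section contains two preliminary lemmas. We regard $M$ as a domain in a
closed manifold $(\tilde M,g)$ and extend functions on $M$ by zero. We identify
vectors with covectors, and write $M(x,r)$ for the part of $M$ within distance
$r$ of $x\in\tilde M$. Inner products are linear in the first entry, and $h$ is
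small. Green's formula reads
\begin{equation}\label{eq-green}
h^{-1}(u,Pv)_M=(Bu,v)_\dM-(u,Bv)_\dM,\qquad u\in\cH_h,\ v\in C^\infty(M).
\end{equation}

Let $X$ be $\dM$ or $\tilde M$, and let $m=\dim X$. The wave packet at
$\sigma=(x,\xi)\in T^*X$ with shape $\Psi\in C_c^\infty(T_xX)$ is defined near
$x$ by
\[
\varphi_\sigma^\Psi(\exp_xZ)=h^{-m/4}e^{i\xi\cdot Z/h}\,\Psi(Z/\sqrt h),
\]
and is zero elsewhere. Its norm tends to $\|\Psi\|$. Other coordinates and phases
only change the shape. Indeed, let $y$ be coordinates centred at $x$, and let
$\tau$ be a smooth real function with $\tau(x)=0$ and $d\tau_x=\xi$. For
$\Phi\in C_c^\infty(\RR^m)$, Taylor's formula gives
\begin{equation}\label{eq-chart}
h^{-m/4}e^{i\tau/h}\Phi(y/\sqrt h)=\varphi_\sigma^\Psi+O_{L^2}(\sqrt h),
\qquad \Psi=e^{iq}\,\Phi\circ dy_x,
\end{equation}
where $q$ is the quadratic Taylor term of $\tau\circ\exp_x$. We fix a real radial
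shape $w$ of norm $1$, supported in the unit ball, and put
$\varphi_\sigma=\varphi_\sigma^w$.

\begin{lemma}\label{lem-plancherel}
Let $d\sigma=dx\,d\xi$. Uniformly in $f\in L^2(X)$, respectively $f\in H^1(X)$
and $L>0$,
\begin{align}
(2\pi h)^{-m}\int_{T^*X}|(f,\varphi_\sigma)|^2\,d\sigma&=(1+O(h))\|f\|^2,
\label{eq-planch}\\
(2\pi h)^{-m}\int_{|\xi|>L}|(f,\varphi_\sigma)|^2\,d\sigma
&\le CL^{-2}\bigl(\|f\|^2+\|h\nabla f\|^2\bigr).\label{eq-tail}
\end{align}
\end{lemma}

\begin{proof}
For fixed $x$, the number $(f,\varphi_\sigma)$ is the Fourier transform at
$\xi/h$ of
\[
Z\mapsto h^{-m/4}w(Z/\sqrt h)f(\exp_xZ)\,j(x,Z),
\]
where $j=1+O(|Z|^2)$ is the Jacobian of $\exp_x$. Apply Plancherel's theorem to
this function for \eqref{eq-planch}, and to $h$ times its gradient for
\eqref{eq-tail}. Then integrate in $x$.
\end{proof}

\begin{lemma}\label{lem-rellich}
Uniformly in $u\in\cH_h$ and $x\in\tilde M$,
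\[
\|h\nabla u\|_M+\|h\nabla u\|_\dM+h^{-1/4}\|u\|_{M(x,2\sqrt h)}\le C\|u\|_* .
\]
\end{lemma}

\begin{proof}
We may take $u$ real with $\|u\|_*=1$. Put $p=|h\nabla u|^2-u^2$. Since $Pu=0$,
the tensor $\mathsf T=h^2du\otimes du-\frac12pg$ has zero divergence. Integration
by parts therefore gives, for smooth real $\chi$ and $\psi$,
\begin{gather}
\int_M\chi p=h\int_\dM\chi\,u\,Bu-h\int_Mu\,\nabla\chi\cdot h\nabla u,
\label{eq-energy}\\
\int_M\Hess\psi(h\nabla u,h\nabla u)
=-\frac12\int_M(\Delta\psi)p-\int_\dM\mathsf T(\nabla\psi,\nu).\label{eq-rellich}
\end{gather}
Taking $\chi=1$ bounds $\|h\nabla u\|_M$. Taking a fixed $\psi$ with
$\nabla\psi=\nu$ on $\dM$ then bounds $\|h\nabla u\|_\dM$, because
$\mathsf T(\nu,\nu)=(Bu)^2+\frac12u^2-\frac12|h\nabla u|^2$.

Next let $\psi$ be $(h+|y|^2)^{1/2}$ times a fixed cutoff equal to $1$ near
$y=0$, where $y$ are normal coordinates at $x$. Then $|\nabla\psi|\le C$,
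$|\Delta\psi|\le Ch^{-1/2}$ and $|\nabla\Delta\psi|\le Ch^{-1}$. By
\eqref{eq-energy} with $\chi=\Delta\psi$, the right side of \eqref{eq-rellich} is
bounded. The Euclidean Hessian of $(h+|y|^2)^{1/2}$ is at least
$h(h+|y|^2)^{-3/2}$, and the Christoffel and cutoff terms are bounded. So
$\Hess\psi\ge-Cg$ everywhere, and $\Hess\psi\ge ch^{-1/2}g$ for
$|y|\le3\sqrt h$. Hence
\[
\int_{M(x,3\sqrt h)}|h\nabla u|^2\le C\sqrt h .
\]
Finally take $0\le\chi\le1$ supported in $|y|\le3\sqrt h$ and equal to $1$ for
$|y|\le2\sqrt h$, with $|\nabla\chi|\le Ch^{-1/2}$. Then \eqref{eq-energy} gives
$\int_M\chi u^2\le C\sqrt h$.
\end{proof}

\section{Propagation along one geodesic}\label{sect-flux}

We now show that a bounded sequence of solutions carries a constant flux along
any geodesic. In this section $h\to0$ along a sequence, and we pass to
subsequences freely.

Let $f_h$ be bounded in $L^2(\dM)$. Its \emph{profile} at
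$\sigma=(x,\xi)\in T^*\dM$ is the function $[f]_\sigma\in L^2(T_x\dM)$ such that
$(f_h,\varphi_\sigma^\Psi)\to([f]_\sigma,\Psi)$ for every shape $\Psi$. By weak
compactness, the profiles at any countable set of points exist along a
subsequence. Packets at distinct points are asymptotically orthogonal, since
either their supports become disjoint or the Riemann--Lebesgue lemma applies.
Bessel's inequality thus gives
\begin{equation}\label{eq-bessel}
\sum_j\|[f]_{\sigma_j}\|^2\le\limsup\|f_h\|^2\qquad\text{for distinct }\sigma_j .
\end{equation}

\begin{lemma}\label{lem-flux}
Let $u_h\in\cH_h$ with $\|u_h\|_*$ bounded. Let $\gamma:[0,\ell]\to M$ be a unit
speed geodesic that meets $\dM$ at most at its endpoints, and there
transversally. Along a subsequence, the following hold with a single number
$J\ge0$.
\begin{enumerate}
\item If $\gamma$ starts on $\dM$ with tangential velocity $\sigma$, then
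$\|[(B-i\eta)u]_\sigma\|^2=4\eta J$. If it ends on $\dM$ with tangential velocity
$\sigma$, then $\|[(B+i\eta)u]_\sigma\|^2=4\eta J$. In each case
$\eta=\eta(\sigma)$.
\item If $t\mapsto(\gamma(t),\dot\gamma(t))$ is injective, then
$\ell J\le\limsup\|u_h\|_M^2$.
\item If $\gamma$ starts at an interior point $x$ with velocity $\hat\xi$, then
for each $s\in\RR$
\[
\limsup h^{-1/2}\bigl|(u_h,\varphi_{x,(1+s\sqrt h)\hat\xi})_M\bigr|^2\le2J .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Extend $\gamma$ slightly in $\tilde M$, and take Fermi coordinates
$(t,y)\in\RR\times\RR^n$ along it. They define a local diffeomorphism from a thin
tube into $\tilde M$, and $g=dt^2+dy^2+O(|y|^2)$. In particular
$\Delta t=O(|y|)$ and $|\nabla t|^2=1+K_t(y)+O(|y|^3)$, where $K_t$ is a real
quadratic form depending smoothly on $t$. Put
\[
U_h(t,Y)=h^{n/4}e^{-it/h}u_h(t,\sqrt h\,Y)\quad\text{for }|Y|\le h^{-1/4},
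\]
and $U_h=0$ otherwise. These functions are bounded in $L^2(dt\,dY)$. Let $U$ be a
weak limit.

For $\Phi\in C_c^\infty(\RR\times\RR^n)$ supported over a short interval of $t$,
let $v_\Phi=h^{-n/4}e^{it/h}\Phi(t,y/\sqrt h)$. The identity
\begin{equation}\label{eq-conj}
h^{-1}e^{-it/h}P(e^{it/h}A)
=h^{-1}(|\nabla t|^2-1)A-2i\nabla t\cdot\nabla A+i(\Delta t)A+h\Delta A
\end{equation}
shows that $h^{-1}Pv_\Phi=v_{\cL\Phi}+O_{L^2}(\sqrt h)$, where
$\cL=-2i\partial_t-\sum_j\partial_{Y_j}^2+K_t(Y)$. Hence
\begin{equation}\label{eq-weak}
h^{-1}(u_h,Pv_\Phi)_M\longrightarrow\int(U(t),\cL\Phi(t))\,dt .
\end{equation}
By \eqref{eq-green}, $\cL U=0$ weakly for $0<t<\ell$. The propagator of a
Schr\"odinger equation with a real quadratic potential, smooth in $t$, is unitary
on $L^2(\RR^n)$ and acts smoothly on the Schwartz space \cite[Chapter~3]{CR}.
Testing $U$ against Schwartz solutions multiplied by cutoffs in $t$, we see that
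its inner product with each such solution is constant. So $U$ evolves by the
propagator on $[0,\ell]$, and $J:=\|U(t)\|^2$ is constant there. If $\Phi$ is
supported near $t=0$, integration by parts gives
\begin{equation}\label{eq-end}
\int_0^\ell(U(t),\cL\Phi(t))\,dt=-2i(U(0),\Phi(0)).
\end{equation}

(i) Suppose $x=\gamma(0)\in\dM$, and take $\Phi$ supported near $t=0$. By
transversality $U=0$ for small $t<0$, and $y$ restricts to a coordinate system on
$\dM$. At $x$ we have $\partial_\nu t=\eta$, and the projection
$dy_x:T_x\dM\to\RR^n$ has Jacobian $\eta$. Apply \eqref{eq-chart} with
$\tau=t|_\dM$. Up to $O_{L^2}(\sqrt h)$, we get $v_\Phi|_\dM=\varphi_\sigma^\Psi$
and $Bv_\Phi=-i\eta\varphi_\sigma^\Psi$, where $\eta\|\Psi\|^2=\|\Phi(0)\|^2$.
Now \eqref{eq-green}, \eqref{eq-weak} and \eqref{eq-end} give
\[
\bigl([(B-i\eta)u]_\sigma,\Psi\bigr)=-2i(U(0),\Phi(0)).
\]
Every shape $\Psi$ occurs, so taking the supremum over $\|\Psi\|=1$ proves the
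first claim. At $t=\ell$ the argument is the same, except that
$\partial_\nu t=-\eta$ and there is a factor $e^{i\ell/h}$ of modulus one.

(ii) A geodesic cannot return to a point with reversed velocity, and by
hypothesis $\gamma$ does not return with the same velocity. Its
self-intersections therefore occur at nonzero angles, and are finite in number.
Over a compact set $I\subset(0,\ell)$ that avoids them, a thin tube is embedded.
So $\int_I\|U_h(t)\|^2dt\le(1+o(1))\|u_h\|_M^2$. Pass to the weak limit and let
the measure of $I$ increase to $\ell$.

(iii) The packet in question is the packet at $(x,\hat\xi)$ with shape
$e^{is\hat\xi\cdot Z}w(Z)$. By \eqref{eq-chart} it equals
$\tilde\varphi+O_{L^2}(\sqrt h)$, where
$\tilde\varphi=h^{-d/4}e^{it/h}\Phi_0(t/\sqrt h,y/\sqrt h)$ and $\Phi_0$ has norm
$1$ and support in the unit ball. Let $\zeta$ be a cutoff with small support,
equal to $1$ near $0$, and put
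\[
\Theta(T,Y)=\int_{-\infty}^T\Phi_0(T',Y)\,dT',\qquad
v=h^{-n/4}e^{it/h}\zeta(t)\,\Theta(t/\sqrt h,y/\sqrt h).
\]
For $t\le-\sqrt h$ we have $v=0$. For $t\ge\sqrt h$ we have $v=v_\Phi$ with
$\Phi=\zeta(t)\Theta(1,Y)$. In between, \eqref{eq-conj} gives
$h^{-1}Pv=-2ih^{-1/4}\tilde\varphi+O(h^{-n/4})$. The error lives on a set of
volume $O(h^{d/2})$, so its norm is $O(h^{1/4})$. Since $v$ vanishes near $\dM$,
\eqref{eq-green} and \eqref{eq-end} give
\[
0=h^{-1}(u_h,Pv)_M=2ih^{-1/4}(u_h,\tilde\varphi)_M-2i(U(0),\Theta(1,\cdot))+o(1).
\]
The claim follows, as $\|\Theta(1,\cdot)\|^2\le2$ by Cauchy--Schwarz.
\end{proof}

\section{Reduction to solutions controlled by boundary data}\label{sect-reduction}

Here we count the solutions that are large compared with their boundary data,
using wave packets on $\tilde M$.

\begin{proof}[Proof of Proposition~\ref{prop-reduction}]
Consider the Hermitian form $Q(u)=\epsilon^2\|u\|_M^2-\|u\|_b^2$ on $\cH_h$. Let
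$D(h,\epsilon)$ be the supremum of $\dim V$ over finite-dimensional subspaces $V$
on which $Q$ is positive definite. If it is finite, take $W_{h,\epsilon}$ to be
the $Q$-orthogonal complement of a maximizing $V$. It has codimension
$D(h,\epsilon)$, and $Q\le0$ on it by maximality. So it remains to bound
$\dim V$. Let $u\in V$ with $\|u\|_M=1$, so that $\|u\|_b\le\epsilon$ and
$\|u\|_*\le2$.

We first discard high frequencies. Let $r=\dist(\cdot,\dM)$ and
$\chi=\min(1,r/(\delta h))$, where $0<\delta<1$. Integrating along normals and
using Lemma~\ref{lem-rellich}, we get
\[
\|(1-\chi)u\|_M^2\le C\bigl(\delta h\|u\|_\dM^2+\delta^2\|h\nabla u\|_M^2\bigr)
\le C\delta,\qquad \|h\nabla(\chi u)\|_M\le C/\delta .
\]
Apply \eqref{eq-planch} to $(1-\chi)u$, and \eqref{eq-tail} to
$\chi u\in H^1(\tilde M)$. This shows that the region $|\xi|>L$ contributes at
most $C(\delta+(\delta L)^{-2})$ to \eqref{eq-planch} for $f=u$. Fix $\delta$ and
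$L$, depending only on $M$, to make this less than $1/4$. Summing over an
orthonormal basis of $V$ gives
\begin{equation}\label{eq-dim}
\dim V\le2(2\pi h)^{-d}\int_{|\xi|\le L}\|\Pi_V\varphi_{x,\xi}\|^2\,dx\,d\xi,
\end{equation}
where $\Pi_V$ is the orthogonal projection of $L^2(\tilde M)$ onto $V$.

Let $\varphi=\varphi_{x,\xi}$ with $|\xi|\le L$. Lemma~\ref{lem-rellich} gives
$(u,\varphi)_M=O(h^{1/4})$. The function $P\varphi-(|\xi|^2-1)\varphi$ has norm
$O(\sqrt h)$ and support within $\sqrt h$ of $x$, so its inner product with $u$
is $O(h^{3/4})$. Also $\|\varphi\|_b=O(h^{-1/4})$, so
$(u,P\varphi)_M=O(h^{3/4})$ by \eqref{eq-green}. Hence
$(|\xi|^2-1)(u,\varphi)_M=O(h^{3/4})$. Write $\xi=(1+s\sqrt h)\hat\xi$ with
$|\hat\xi|=1$, and put
\[
\rho_h(x,\hat\xi,s)=h^{-1/2}\|\Pi_V\varphi_{x,\xi}\|^2
\quad\text{if }0<1+s\sqrt h\le L,
\]
and $\rho_h=0$ otherwise. Since $\|\Pi_V\varphi\|$ is the maximum of
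$|(u,\varphi)_M|$ over unit vectors $u\in V$, our two bounds and \eqref{eq-dim}
become
\begin{equation}\label{eq-dom}
\rho_h\le\frac C{1+s^2},\qquad
h^n\dim V\le C\int_{S^*\tilde M}\int_\RR\rho_h\,ds\,dx\,d\hat\xi .
\end{equation}
Thus $D(h,\epsilon)\le Ch^{-n}$.

Now let periodic billiards have measure zero. If \eqref{eq-D} fails, there is a
sequence of spaces $V$ with $h\to0$, $\epsilon\to0$ and $h^n\dim V\ge c>0$. By
\eqref{eq-dom} and dominated convergence, we reach a contradiction if
$\rho_h\to0$ almost everywhere. This is clear for $x\notin M$. The geodesics
tangent to $\dM$ fill a null set of $S^*\tilde M$, since that set is a smooth
image of $S^*\dM\times\RR$, which has dimension $2d-2$. So for almost every
$(x,\hat\xi)\in S^*M$, the point $x$ is interior and one of two things happens.
Either the forward geodesic first meets $\dM$ transversally, or it never meets
$\dM$ and is not closed.

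Fix such a point and $s\in\RR$. Choose unit vectors $u_h\in V$ attaining
$\|\Pi_V\varphi_{x,\xi}\|$, and apply Lemma~\ref{lem-flux} along a subsequence
realizing $\limsup\rho_h$. In the first case $J=0$ by part (i), because
$\|u_h\|_b\to0$. In the second case $J\le1/\ell$ by part (ii), and $\ell$ is
arbitrary. In both cases part (iii) gives $\limsup\rho_h(x,\hat\xi,s)=0$.
\end{proof}

\section{Spectral asymptotics}\label{sect-asymptotics}

We now find the spectral distribution of a wave packet on $\dM$ and deduce
Theorem~\ref{thm-main}.

We first recall the spectral decomposition of $R_h$. By \eqref{eq-green},
$(Bu,u)_\dM$ is real for $u\in\cH_h$. So if $z\notin\RR$ and $(B-z)u=0$, then $u$
has zero Cauchy data, and $u=0$ by unique continuation. By the Fredholm
alternative and elliptic regularity for the Robin problem,
$B-z:\cH_h\to C^\infty(\dM)$ is bijective, and
\[
G(z):(B-z)u\mapsto u|_\dM
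\]
extends to a compact operator on $L^2(\dM)$. Since $\|(B+i)u\|=\|(B-i)u\|$, the
operator $\cC(\lambda)=1-2iG(-i)$ is unitary. It has an orthonormal basis of
eigenvectors $e_j$, with eigenvalues $(a_j-i)/(a_j+i)\to1$, where
$a_j\in\RR\cup\{\infty\}$. For each $j$ there is an element of $\cH_h$ whose data
$(u|_\dM,Bu)$ are $(e_j,a_je_j)$, or $(0,e_j)$ if $a_j=\infty$. Using it as $v$
in \eqref{eq-green} shows that $G(z)e_j=(a_j-z)^{-1}e_j$. In particular
$\|G(z)\|\le|\Im z|^{-1}$. For $F\in C_0(\RR)$ we define $F(R_h)e_j=F(a_j)e_j$,
with $F(\infty)=0$.

\begin{proposition}\label{prop-local}
Suppose that periodic billiards have measure zero. For all $F\in C_0(\RR)$ and
$L>0$,
\[
\lim_{h\to0}\int_{\{|\xi|\le L\}\subset T^*\dM}
\Bigl|(F(R_h)\varphi_\sigma,\varphi_\sigma)-\int F\,d\mu_\sigma\Bigr|\,d\sigma=0 .
\]
\end{proposition}

\begin{proof}
The functions $(a-z)^{-1}$ with $z\notin\RR$ span a dense subspace of
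$C_0(\RR)$. By complex conjugation and \eqref{eq-stieltjes}, it suffices to fix
$z$ with $\Im z>0$ and treat the bounded integrand
\[
\mathcal E_h(\sigma)=\bigl|(G(z)\varphi_\sigma,\varphi_\sigma)-(k(\sigma)-z)^{-1}\bigr| .
\]
Fix $\epsilon$, and let $\alpha_h(\sigma)$ be the distance in $L^2(\dM)$ from
$\varphi_\sigma$ to $(B-z)W_{h,\epsilon}$. The orthogonal complement of this
space has dimension at most $D(h,\epsilon)$. Summing \eqref{eq-planch} over an
orthonormal basis of the complement gives
$\int\alpha_h^2\,d\sigma\le Ch^nD(h,\epsilon)$. We claim that
\begin{equation}\label{eq-claim}
\limsup_{h\to0}\bigl(\mathcal E_h(\sigma)-C_z\alpha_h(\sigma)\bigr)\le0
\qquad\text{for almost every }\sigma,
\end{equation}
where $C_z$ depends only on $z$. Given this, bounded convergence and
Cauchy--Schwarz yield
$\limsup\int_{|\xi|\le L}\mathcal E_h\,d\sigma\le C_{z,L}D_*(\epsilon)^{1/2}$,
and we finish by letting $\epsilon\to0$.

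To prove \eqref{eq-claim}, fix $\sigma$ and pass to a subsequence that realizes
the upper limit and on which $\alpha_h(\sigma)\to\alpha$. Choose
$u_h\in W_{h,\epsilon}$ so that $f_h=(B-z)u_h$ satisfies
$\|f_h-\varphi_\sigma\|\to\alpha$. Then $u_h|_\dM=G(z)f_h$ and $Bu_h=zu_h+f_h$
are bounded in $L^2(\dM)$. Since $u_h\in W_{h,\epsilon}$, the norms $\|u_h\|_*$
are bounded too. With $k=k(\sigma)$ we have
\[
(k-z)(G(z)f_h,\varphi_\sigma)=(f_h,\varphi_\sigma)-((B-k)u_h,\varphi_\sigma),
\qquad |k-z|\ge\Im z .
\]
So \eqref{eq-claim} follows from
\begin{equation}\label{eq-outgoing}
\limsup|((B-k)u_h,\varphi_\sigma)|\le\alpha\,(\Im z)^{-1/2},
\end{equation}
which we prove separately for $|\xi|>1$ and $|\xi|<1$.

\emph{The elliptic region $|\xi|>1$.} In boundary normal coordinates $(r,x')$ put
\[
v=e^{-kr/h}\zeta(r/\sqrt h)\,\varphi_\sigma(x'),
\]
where $\zeta\in C_c^\infty(-1,1)$ equals $1$ near $0$. Then $v$ is supported in
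$M(x,2\sqrt h)$, and its boundary data are $(\varphi_\sigma,k\varphi_\sigma)$.
Since $k^2=|\xi|^2-1$, we have $|Pv|\le Ch^{1/2-n/4}e^{-kr/h}$, and so
$\|Pv\|_M=O(h)$. By \eqref{eq-green} and Lemma~\ref{lem-rellich},
\[
((B-k)u_h,\varphi_\sigma)=h^{-1}(u_h,Pv)_M=O(h^{1/4}).
\]

\emph{The hyperbolic region $|\xi|<1$.} Let $\beta$ be the billiard map. It sends
the initial tangential velocity of a geodesic chord, transversal to $\dM$ at both
ends, to the final one. Up to null sets, $\beta$ is a bijection of $\{|\xi|<1\}$
preserving $d\sigma$, and Liouville measure along the chords is $d\sigma\,dt$
\cite[Chapter~6]{CFS}. By our hypothesis, its periodic points form a null set.
Hence for almost every $\sigma$ the points $\sigma_j=\beta^{-j}\sigma$, $j\ge0$,
are defined and distinct. By Poincar\'e recurrence we may also assume that
$\eta_j=\eta(\sigma_j)$ does not tend to $0$.

Take profiles at all the $\sigma_j$, and define the incoming and outgoing fluxes
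\[
J_j^{\rm in}=\frac{\|[(B+i\eta_j)u]_{\sigma_j}\|^2}{4\eta_j},\qquad
J_j^{\rm out}=\frac{\|[(B-i\eta_j)u]_{\sigma_j}\|^2}{4\eta_j}.
\]
Lemma~\ref{lem-flux}(i) gives $J_{j-1}^{\rm in}=J_j^{\rm out}$. Expanding the
squares and using $Bu_h=zu_h+f_h$, we find
\[
J_j^{\rm out}-J_j^{\rm in}
=-\Im z\,\|[u]_{\sigma_j}\|^2-\Im([f]_{\sigma_j},[u]_{\sigma_j})
\le\frac{\|[f]_{\sigma_j}\|^2}{4\Im z}.
\]
For $j\ge1$ the profile of $\varphi_\sigma$ at $\sigma_j$ is zero. So
\eqref{eq-bessel}, applied to $f_h-\varphi_\sigma$, gives
$\sum_{j\ge1}\|[f]_{\sigma_j}\|^2\le\alpha^2$. Summing over $1\le j\le N$, we
obtain
\[
J_0^{\rm in}\le J_N^{\rm in}+\frac{\alpha^2}{4\Im z}.
\]
By \eqref{eq-bessel} again, the norms of $[u]_{\sigma_N}$ and $[Bu]_{\sigma_N}$
tend to $0$. As $\eta_N\not\to0$, it follows that $\liminf J_N^{\rm in}=0$.
Therefore $\|[(B-k)u]_\sigma\|^2=4\eta_0J_0^{\rm in}\le\alpha^2/\Im z$, which
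gives \eqref{eq-outgoing}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
(i) Fix $A>0$; constants may now depend on $A$. Let $E$ be the finite-dimensional
span of the eigenvectors with eigenvalues in $[-A,A]$, and let $\Pi_E$ be the
orthogonal projection onto it. Each $f\in E$ is the trace of some $u\in\cH_h$,
depending linearly on $f$, with $\|Bu\|\le A\|f\|$. On a subspace of $E$ of
codimension at most $D(h,\epsilon)$ we have $u\in W_{h,\epsilon}$, and then
$\|h\nabla f\|\le C\epsilon^{-1}\|f\|$ by Lemma~\ref{lem-rellich}. Apply
\eqref{eq-tail} to an orthonormal basis of this subspace, and \eqref{eq-planch}
to one of its orthogonal complement in $E$. This gives
\begin{equation}\label{eq-Etail}
\int_{|\xi|>L}\|\Pi_E\varphi_\sigma\|^2\,d\sigma
\le Ch^n\bigl(D(h,\epsilon)+(\epsilon L)^{-2}\dim E\bigr).
\end{equation}
The integral over $|\xi|\le L$ is at most $CL^n$. The integral over all of
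$T^*\dM$ is $(1+O(h))(2\pi h)^n\dim E$. Take $\epsilon=1$, and fix $L$ large
enough to absorb the last term of \eqref{eq-Etail}. Then $\dim E=O(h^{-n})$.

(ii) Let $\mu=\int_{T^*\dM}\mu_\sigma\,d\sigma$, and let $F\in C_c(-A,A)$. By
\eqref{eq-planch} and (i),
\[
(2\pi h)^n\operatorname{Tr}F(R_h)
=\int_{T^*\dM}(F(R_h)\varphi_\sigma,\varphi_\sigma)\,d\sigma+O(h).
\]
Take $L^2>1+A^2$, so that $\int F\,d\mu_\sigma=0$ for $|\xi|>L$. Use
Proposition~\ref{prop-local} for $|\xi|\le L$ and \eqref{eq-Etail} for $|\xi|>L$.
We get
\[
\limsup_{h\to0}\Bigl|(2\pi h)^n\operatorname{Tr}F(R_h)-\int F\,d\mu\Bigr|
\le C\sup|F|\,\bigl(D_*(\epsilon)+(\epsilon L)^{-2}\bigr).
\]
Letting $L\to\infty$ and then $\epsilon\to0$ shows that the left side is zero.
The measure $\mu$ is locally finite and has no atoms. Approximating the indicator
function of the interval from above and below therefore gives
\[
(2\pi h)^n\,\N(\lambda;a_1,a_2)\longrightarrow\mu([a_1,a_2)).
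\]

It remains to compute $\mu$. Let $a\ne0$. For $|\xi|<1$,
\[
\mu_\sigma((-\infty,a))=\frac12+\frac1\pi\arctan\frac a\eta
=H(a)-\frac1\pi\int_0^\eta\frac{a\,dt}{a^2+t^2}.
\]
The set of $\xi$ with $\eta>t$ has volume $\omega_n(1-t^2)^{n/2}$. The set with
$|\xi|\ge1$ and $k<a$ has volume $\omega_nH(a)\bigl((1+a^2)^{n/2}-1\bigr)$. Hence
\[
\frac{\mu((-\infty,a))}{\vol(\dM)}
=\omega_n\Bigl(H(a)(1+a^2)^{n/2}
-\frac1\pi\int_0^1\frac{a\,(1-t^2)^{n/2}}{a^2+t^2}\,dt\Bigr)
=(2\pi)^n\kappa(a)+\frac{\omega_n}4 .
\]
The left side is continuous in $a$, so the identity between the outer terms
extends to $a=0$. This proves (ii).

(iii) For $n=2$ and $a\ne0$, the integral in \eqref{eq-kappa} equals
$2(1+a^2)\arctan(1/a)-2a$. Since $\pi H(a)-\arctan(1/a)=\pi-\arccot a$, the first
formula follows. For the second, substitute $\pi-\arccot a=\theta/2$,
$1+a^2=1/\sin^2(\theta/2)$ and $a=-\sin\theta/(2\sin^2(\theta/2))$.
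\end{proof}

\end{document}
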